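# Pre-cohesion does not imply local connectedness, but cohesion does

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawvere and Menni asked in 2015 whether every pre-cohesive geometric morphism is locally connected. We show that the answer is no, even for sufficiently cohesive morphisms between presheaf toposes. Under Lawvere's Continuity axiom, we show that the answer is yes over every base. We also prove that Continuity and Sufficient Cohesion force the internal axiom of choice in the base, which removes the extra stability hypothesis from the main theorem of Lawvere and Menni. In addition, we give a reformulation of local connectedness in terms of partial maps, suggested by the theory of latent fibrations.

## 1. Introduction

Toposes are elementary unless stated otherwise. Following [12, 13], a geometric morphism $p:\mathcal E\to\mathcal S$ is **pre-cohesive** if it extends to a string of adjoints
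$$p_!\dashv p^*\dashv p_*\dashv p^!$$
in which $p^*$ is fully faithful, $p_!$ preserves finite products, and the canonical map $\theta:p_*\to p_!$ is epic. Given the other conditions, the last is equivalent to the counit $p^*p_*\to 1$ being monic, that is, to $p$ being hyperconnected [11].

A pre-cohesive $p$ is **sufficiently cohesive** if $p_!\Omega_{\mathcal E}=1$. It is **cohesive** if it satisfies *Continuity*: the canonical map
$$\kappa:p_!(X^{p^*A})\to(p_!X)^A$$
is always invertible.

An essential geometric morphism is **locally connected**, or *molecular* [1], if
$$p_!(X\times_{p^*B}p^*A)\longrightarrow p_!X\times_BA \tag{1}$$
is invertible for all $X\to p^*B$ and $A\to B$.

Lawvere and Menni proved that a pre-cohesive $p$ is locally connected exactly when all its slices $p/B:\mathcal E/p^*B\to\mathcal S/B$ are pre-cohesive [13, Cor. 10.4]. They left the following open.

> **Problem.** Is every pre-cohesive geometric morphism locally connected?

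### Previous results

The problem motivated the papers [6, 7, 8, 15]. The strongest results I know of are these.

* Hemelaer and Rogers [8] constructed an essential, hyperconnected, local morphism that is not locally connected. Its leftmost adjoint does not preserve products.
* Garner and Streicher [6] constructed essential local morphisms with product-preserving leftmost adjoint that are not locally connected. These are not hyperconnected.
* Menni [15] gave a positive answer over Boolean bases. Hemelaer [7] gave a positive answer over further bases, including sheaves on Jacobson spaces and presheaves on commutative monoids.
* For cohesive $p$ with $p_!p^!2=1$, Menni [15, Prop. 4.5] showed that $p$ is locally connected if and only if $\mathcal S$ is Boolean.

The main theorem of [13] concerns the internal axiom of choice (IAC), which says that every functor $(-)^A$ preserves epimorphisms. A morphism $p$ has *Connected Codiscreteness* if every $p_!p^!A$ is subterminal, and *stable Connected Codiscreteness* (SCC) if this holds for every slice $p/B$. Lawvere and Menni introduced SCC as "an apparent strengthening of Sufficient Cohesion". They proved that the base of a cohesive morphism with SCC satisfies IAC.

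### New results

An object $T$ is *tiny* if $(-)^T$ has a right adjoint [16].

**Theorem A.** *Let $\mathcal S$ be the topos of simplicial sets, or any topos with a tiny object that is not subterminal. There is a pre-cohesive $p:\mathcal E\to\mathcal S$ that is not locally connected. It is sufficiently cohesive and satisfies SCC. If $\mathcal S$ is a presheaf topos, so is $\mathcal E$.*

**Theorem B.** *Every cohesive geometric morphism is locally connected, and all its slices are cohesive.*

**Theorem C.** *If $p:\mathcal E\to\mathcal S$ is cohesive and sufficiently cohesive, then $\mathcal S$ is Boolean and satisfies IAC, and $p$ satisfies SCC.*

Theorem A settles the Problem. Theorem B settles its analogue for Lawvere's full notion of cohesion. Theorem C shows that, for cohesive morphisms, SCC is no stronger than Sufficient Cohesion. We also determine exactly which presheaf toposes on categories with finite products are bases of counterexamples (Corollary 7).

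### Overview

For connected essential $p$, invertibility of (1) says that $p_!$ is a fibration, up to equivalence. Cockett, Cruttwell, Gallagher and Pronk [4] studied fibrations of categories of partial maps, which they call *latent fibrations*. They showed that domains of definition must be controlled separately from total maps. They singled out the *hyperconnections*: the functors that identify the domains of definition on an object with those on its image.

A similar picture holds for $p_!$. The subobjects of $p_!X$ always correspond to a class of domains of definition on $X$. Local connectedness turns out to mean exactly that the resulting partial maps compose, and then $p_!$ is a hyperconnection (Section 3). In Section 4 we construct toposes in which restricting to a domain destroys the witness that two points are connected. In Section 5 we show that Continuity prevents this.

## 2. Conventions

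For pre-cohesive $p$, we identify $\mathcal S$ with a full subcategory of $\mathcal E$ via $p^*$ and call its objects *discrete*. Write $\pi=p_!$ and $\Gamma=p_*$. Then $\theta_X$ is the composite
$$\Gamma X\rightarrowtail X\xrightarrow{\ \eta_X\ }\pi X .$$
We use the following standard facts.

* The inclusion and $\Gamma$ preserve finite limits and finite colimits. The functor $\pi$ preserves finite products and finite colimits. Both $\Gamma$ and $\pi$ fix discrete objects.
* A map from $X$ to a discrete object factors uniquely through $\eta_X$. A map from a discrete object to $X$ factors uniquely through $\Gamma X$.
* $\mathcal S$ is an exponential ideal in $\mathcal E$ [10, A4.3.1].
* Each slice $p/B$ satisfies all the conditions of pre-cohesion except possibly product preservation. Its functors $(p/B)_!$ and $(p/B)_*$ are $\pi$ and $\Gamma$ applied to objects over $B$ [13, §5].
* In a topos, a pushout of a monomorphism is monic, and the pushout square is a pullback. The union of two subobjects is their pushout over their intersection.

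All arguments with elements take place in the internal logic of $\mathcal S$.

Call $I\in\mathcal E$ an **interval** if $\Gamma I\cong 2=1+1$ and $\pi I\cong1$.

**Lemma 1.** *Suppose a pre-cohesive $p$ has an interval. Then:*

1. *$p$ is sufficiently cohesive;*
2. *every epimorphism of $\mathcal S$ is isomorphic to some $\theta_X$;*
3. *$p$ satisfies SCC.*

*Proof.* (1) This argument is standard; compare [12]. The two points of $I$ are disjoint, so the classifying map $I\to\Omega_{\mathcal E}$ of one of them sends them to $\top$ and $\bot$. Hence $\pi\top=\pi\bot$. Conjunction makes $\pi\Omega_{\mathcal E}$ a monoid with unit $\pi\top$ and zero $\pi\bot$, so it is trivial.

(2) Let $e:A\to B$ be epic, with kernel pair $R\rightrightarrows A$. Let $X$ be the pushout of
$$I\times R\longleftarrow 2\times R\longrightarrow A .$$
The functor $\Gamma$ inverts the left map, so it inverts $A\to X$. The object $\pi X$ is the pushout of $R\leftarrow 2\times R\to A$, which is the coequalizer $B$ of the kernel pair. Naturality of $\theta$ along $A\to X$ identifies $\theta_X$ with $e$.

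(3) Given $a:A\to B$ in $\mathcal S$, let $C=(p/B)^!(a)$. Apply (2) to $A\to\operatorname{im}a$, and regard the resulting $X$ as an object over $B$. The isomorphism $\Gamma X\cong A$ transposes to a map $X\to C$ over $B$ that $\Gamma$ inverts. Since $\theta_C$ is epic, so is $\operatorname{im}a=\pi X\to\pi C$. This map is also monic, because its composite with $\pi C\to B$ is monic. Thus $\pi C\cong\operatorname{im}a$ is subterminal in $\mathcal S/B$. ∎

## 3. A criterion in terms of partial maps

Let $p$ be pre-cohesive. A subobject of $X$ is **definable** if it is a pullback of a monomorphism of $\mathcal S$ [1]. For a subobject $U\subseteq\pi X$ in $\mathcal S$, put
$$X|U=\eta_X^{-1}(U).$$

**Lemma 2.** *The assignment $U\mapsto X|U$ is a bijection from $\mathrm{Sub}_{\mathcal S}(\pi X)$ to the definable subobjects of $X$. The canonical map $\pi(X|U)\to U$ is epic.*

*Proof.* The assignment is surjective because maps to discrete objects factor through $\eta_X$. We have $\Gamma(X|U)=\theta_X^{-1}(U)$, and this maps onto $U$ because $\theta_X$ is epic. So $X|U$ determines $U$. The epimorphism $\Gamma(X|U)\to U$ factors through $\pi(X|U)$, which proves the last claim. ∎

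**Proposition 3.** *For pre-cohesive $p$, the following are equivalent.*

* (a) *$p$ is locally connected.*
* (b) *$\pi(X|U)\to\pi X$ is monic for all $X$ and all $U\subseteq\pi X$.*
* (c) *Definable monomorphisms are closed under composition.*
* (d) *$\pi$ preserves all pullbacks over discrete objects.*

*Proof.* By Lemma 2, (b) says that $\pi(X|U)\to U$ is invertible. Hence (d)⇒(a)⇒(b).

(b)⇒(d). Given $X\to B\leftarrow Y$ with $B$ discrete, let
$$W=\pi X\times_B\pi Y\ \subseteq\ \pi X\times\pi Y=\pi(X\times Y).$$
Then $X\times_BY=(X\times Y)|W$, so $\pi(X\times_BY)\cong W$.

(b)⇒(c). A definable subobject of $X|U$ is given by some $V\subseteq\pi(X|U)\cong U$, and it equals $X|V$.

(c)⇒(b). Put $Y=X|U$ and $C=\pi Y$, and let $j:C\to\pi X$ be the induced map. The inclusions
$$(Y\times C)|\Delta_C\ \subseteq\ Y\times C\ \subseteq\ X\times C$$
are definable, where $\Delta_C\subseteq C\times C$ is the diagonal. By (c), their composite is $(X\times C)|W$ for some $W\subseteq\pi X\times C$. Pulling back to $Y\times C$ and using Lemma 2 gives $\Delta_C=(j\times1)^{-1}W$. If $jc=jc'$, then $(jc',c)=(jc,c)\in W$, so $c'=c$. ∎

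The composition condition in (c) also appears in Bunge and Funk's notion of a *definable dominance*; see [3]. It says that partial maps with definable domain form a restriction category $\mathrm{Par}_{\rm def}(\mathcal E)$. In that case $\pi$ preserves definable monomorphisms and their pullbacks, by (b). It therefore induces a restriction functor
$$\mathrm{Par}(\pi):\mathrm{Par}_{\rm def}(\mathcal E)\to\mathrm{Par}(\mathcal S). \tag{2}$$
By Lemma 2 this functor is bijective on the restriction idempotents of each object. It is thus a hyperconnection in the sense of [4, §4.3].

## 4. The counterexamples

### Twisted reflexive graphs

Let $\mathcal S$ be a topos. Let $H:\mathcal S\to\mathcal S$ be a functor with a right adjoint $G$, and let $\varepsilon:H\to 1_{\mathcal S}$ be a natural transformation.

Define a category $\mathcal E_H$ as follows. An object $X$ consists of objects $X_0,X_1$ of $\mathcal S$ and maps
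$$i:X_0\to X_1,\qquad s:X_1\to X_0,\qquad t:HX_1\to X_0,$$
such that
$$s\,i=1,\qquad t\circ Hi=\varepsilon_{X_0}.$$
A morphism is a pair $(f_0,f_1)$ commuting with $i$, $s$ and $t$.

When $H$ and $\varepsilon$ are identities, these are reflexive graphs. In general, every edge has a source, but a target is assigned only to a lift of the edge along $\varepsilon$.

**Lemma 4.** *$\mathcal E_H$ is a topos, with finite limits and colimits computed componentwise. If $\mathcal S$ is a presheaf topos, so is $\mathcal E_H$.*

*Proof.* Colimits are componentwise because $H$ preserves them. Limits are componentwise because $t$ can be transposed to a map $X_1\to GX_0$, and $G$ preserves limits.

Let $KA=A\times GA$, and let $k=\langle1,\alpha\rangle:1\to K$, where $\alpha$ is the transpose of $\varepsilon$. Since $K$ is left exact, the category $\mathcal A$ of triples $(X_0,X_1,d:X_1\to KX_0)$ is a topos, by Artin gluing [10, A2.1.12].

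An object of $\mathcal E_H$ is such a triple together with a map $i$ satisfying $di=k$. So $\mathcal E_H$ is the category of algebras for the monad
$$MX=(X_0,\ X_1+X_0,\ [d,k])$$
on $\mathcal A$, whose unit and multiplication are given by the coprojection and the codiagonal.

For $Y\in\mathcal A$, let $LY$ be the pullback of $Y_0\xrightarrow{k}KY_0\xleftarrow{d}Y_1$. A map $MX\to Y$ is a map $f:X\to Y$ together with a lift of $f_0$ to $LY$. This is the same as a map
$$X\to\big(LY,\ Y_1\times_{KY_0}KLY,\ \mathrm{pr}_2\big).$$
So $M$ has a right adjoint, and its algebras form a topos [14, §V.8].

Now let $\mathcal S$ be presheaves on $\mathcal D$, with Yoneda embedding $y$. Then $(GX_0)(e)=\mathcal S(Hye,X_0)$. So $t$ amounts to a family of operations $t_h:X_1(e)\to X_0(c)$, indexed by $h\in(Hye)(c)$ and subject to naturality equations. Thus $\mathcal E_H$ is the category of models of a many-sorted theory with unary operations and equations in one variable. Such a category is a presheaf topos. ∎

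Consider two conditions on $(H,\varepsilon)$.

* **(P)** For all $Y,A$, the map $\langle H\mathrm{pr}_1,\ \mathrm{pr}_2\,\varepsilon\rangle:H(Y\times A)\to HY\times A$ is epic.
* **(R)** For every subobject $U\subseteq B$, the map $HU\to\varepsilon_B^{-1}(U)$ is epic.

The first says that lifts survive the addition of a parameter. The second says that they survive restriction to a subobject.

**Proposition 5.** *Assume (P). Then $X\mapsto X_0$ is the direct image of a pre-cohesive morphism $p:\mathcal E_H\to\mathcal S$. This morphism is locally connected if and only if (R) holds. It has an interval if $H1\to1$ is epic.*

*Proof.* **The adjoints.** Define
$$p^*A=(A,A,1,1,\varepsilon_A),\qquad \Gamma X=X_0,\qquad \pi X=\operatorname{coeq}\big(s\varepsilon,\,t:HX_1\rightrightarrows X_0\big).$$
Let $p^!A$ have components $A$ and $A\times GA$, with $i=\langle1,\alpha\rangle$, $s=\mathrm{pr}_1$, and $t$ the transpose of $\mathrm{pr}_2$. The three adjunctions follow from these descriptions of morphisms:

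* A map $p^*A\to X$ is a pair $(f_0,\,if_0)$, with $f_0$ arbitrary.
* A map $X\to p^!A$ is a pair $(f_0,\langle f_0s,\,Gf_0\circ\tilde t\rangle)$, with $f_0$ arbitrary. Here $\tilde t$ is the transpose of $t$.
* A map $X\to p^*A$ is a pair $(f_0,\,f_0s)$ with $f_0t=f_0s\varepsilon$.

The functor $p^*$ is fully faithful. The map $\theta_X:X_0\to\pi X$ is the coequalizer map, so it is epic.

**Products.** The object $\pi1$ is a quotient of $1$, so it is terminal. Since $\mathcal S$ is cartesian closed, $\theta_X\times\theta_Y$ is the universal map out of $X_0\times Y_0$ coequalizing both pairs
$$s\varepsilon\times1,\ t\times1:HX_1\times Y_0\rightrightarrows X_0\times Y_0,$$
$$1\times s\varepsilon,\ 1\times t:X_0\times HY_1\rightrightarrows X_0\times Y_0 .$$
It factors through the epimorphism $\theta_{X\times Y}$. So it suffices to show that $\theta_{X\times Y}$ coequalizes both pairs.

Precompose the first pair with the epimorphism $H(X_1\times Y_0)\to HX_1\times Y_0$ from (P). Since $si=1$ and $t\circ Hi=\varepsilon$ in $Y$, the result is
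$$H(X_1\times Y_0)\xrightarrow{H(1\times i)}H(X_1\times Y_1)\rightrightarrows X_0\times Y_0,$$
where the parallel pair is the one defining $\pi(X\times Y)$. Hence $\theta_{X\times Y}$ coequalizes the first pair. The second is symmetric. Thus $p$ is pre-cohesive.

**(R) implies local connectedness.** Let $U\subseteq\pi X$ and $Y=X|U$. Pulling the coequalizer defining $\pi X$ back to $U$ gives a coequalizer
$$\varepsilon_{X_1}^{-1}(Y_1)\rightrightarrows Y_0\to U .$$
By (R), $HY_1\to\varepsilon_{X_1}^{-1}(Y_1)$ is epic. So $\pi Y\cong U$, and Proposition 3 applies.

**Local connectedness implies (R).** Given $U\subseteq B$, define $X$ by
$$X_0=B+HB,\qquad X_1=X_0+B .$$
Let $i$ be the coprojection. Using $HX_1=HX_0+HB$, put
$$s=[1,\mathrm{in}_B],\qquad t=[\varepsilon_{X_0},\mathrm{in}_{HB}].$$
The coequalizer identifies $h\in HB$ with $\varepsilon h\in B$. So $\pi X=B$ and $\theta_X=[1,\varepsilon_B]$.

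The object $Y=X|U$ has $Y_0=U+\varepsilon_B^{-1}(U)$ and $Y_1=Y_0+U$. Therefore
$$\pi(X|U)\ =\ \text{the pushout of }\ U\longleftarrow HU\longrightarrow\varepsilon_B^{-1}(U). \tag{3}$$
Let $W$ be the image of the right-hand map. The left-hand map factors through $W$, so (3) is also the pushout of $U\leftarrow W\rightarrowtail\varepsilon_B^{-1}(U)$. This pushout square is a pullback.

The coprojection $U\to\pi(X|U)$ is a section of the canonical map to $U$. If $p$ is locally connected, it is therefore invertible. Then so is its pullback $W\rightarrowtail\varepsilon_B^{-1}(U)$, which is (R).

**The interval.** Take $I_0=2=\{0,1\}$ and $I_1=I_0+1$, with $i$ the coprojection. On the extra summand, let $s$ be constant at $0$ and let $t:H1\to2$ be constant at $1$. Then $\pi I$ is the coequalizer of the two constant maps $H1\rightrightarrows2$. It is terminal if $H1\to1$ is epic. ∎

### Proof of Theorem A

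By Lemmas 1 and 4 and Proposition 5, it suffices to find $(H,\varepsilon)$ such that (P) holds, $H1\to1$ is epic, and (R) fails.

**Simplicial sets.** Let $H$ be Illusie's décalage [9], that is, precomposition with the endofunctor of $\Delta$ that adjoins a new greatest element. Thus $(HA)_n=A_{n+1}$. Let $\varepsilon$ be the last face map $d_{n+1}$.

As a precomposition functor, $H$ has a right adjoint and preserves limits. In particular $H1=1$. Each $\varepsilon_A$ is epic, because $d_{n+1}s_n=1$. The map in (P) is $1\times\varepsilon_A:HY\times HA\to HY\times A$, so (P) holds.

Let $B=\Delta[1]$ and let $U\cong1$ be its vertex $0$. An $n$-simplex of $\varepsilon_B^{-1}(U)$ is a monotone map $[n+1]\to[1]$ that vanishes on $[n]$. There are two of these, distinguished by their last value. So $\varepsilon_B^{-1}(U)\cong2$, whereas $HU\cong1$, and (R) fails.

Explicitly, (3) gives an object $X$ with $\pi X=\Delta[1]$ for which the comparison (1), taken along the vertex $0$, is the map $2\to1$.

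**Tiny objects.** Let $T$ be tiny and not subterminal. Put
$$HA=A+(T\times A^T),\qquad \varepsilon=[1,\mathrm{ev}].$$
The functor $H$ is a coproduct of two left adjoints, so it is a left adjoint. The map $H1\to1$ is epic.

On the first summand, the map in (P) is the identity. On the second it is
$$T\times Y^T\times A^T\to T\times Y^T\times A,\qquad(u,f,g)\mapsto(u,f,g(u)).$$
Constant functions provide a section, so (P) holds.

Let $U$ be the diagonal of $B=T\times T$. For every $u\in T$, the element $(u,\ \lambda v.(u,v))$ of $HB$ lies in $\varepsilon_B^{-1}(U)$. If (R) held, this element would lie in $T\times U^T$. Then $u=v$ for all $u,v\in T$, and $T$ would be subterminal. So (R) fails. ∎

### Sharpness

An object is *decidable* if its diagonal is complemented. The next lemma follows from a result of Menni by descent.

**Lemma 6.** *If every object of $\mathcal S$ is a quotient of a decidable object, then every pre-cohesive morphism into $\mathcal S$ is locally connected.*

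*Proof.* A functor between toposes that preserves finite products and finite coproducts preserves pullbacks over decidable objects [15, Prop. 2.1]. This applies to $\pi$.

Fix $A\to B$ in $\mathcal S$ and an epimorphism $C\to B$ with $C$ decidable. If $X\to B$ factors through $C$, then $X\times_BA=X\times_C(C\times_BA)$, so (1) is invertible for $X$.

An arbitrary $X$ over $B$ is the coequalizer of $X\times_BC\times_BC\rightrightarrows X\times_BC$. The structure maps of both these objects factor through $C$. Both sides of (1) preserve coequalizers in $X$, so (1) is invertible for $X$. ∎

**Corollary 7.** *Let $\mathcal D$ be a small category with finite products. Every pre-cohesive morphism into presheaves on $\mathcal D$ is locally connected if and only if $\mathcal D$ is a preorder.*

*Proof.* Representables are tiny, since $A^{yd}\cong A(-\times d)$. If $\mathcal D$ is not a preorder, some representable is not subterminal, and Theorem A applies. If $\mathcal D$ is a preorder, every presheaf is a quotient of a coproduct of subterminal objects. Such coproducts are decidable, so Lemma 6 applies. ∎

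For example, there are counterexamples over the object classifier, over the classifying topos of commutative rings, and over cartesian cubical sets.

## 5. Cohesion implies local connectedness

Throughout this section, $p$ is cohesive.

**Lemma 8.** *For every $X$ and every discrete $A$, the map $(\theta_X)^A:(\Gamma X)^A\to(\pi X)^A$ is epic. In particular, the statement "$\theta_X$ has a section" holds in the internal logic of $\mathcal S$.*

*Proof.* By adjunction, $\Gamma(X^A)\cong(\Gamma X)^A$. Naturality of $\theta$ at the evaluation map gives $(\theta_X)^A=\kappa\circ\theta_{X^A}$, which is epic. For the second claim, take $A=\pi X$ and lift the identity. ∎

The next lemma adapts Diaconescu's argument that choice implies excluded middle [5].

**Lemma 9.** *For every $X\in\mathcal E$, the following holds in $\mathcal S$:*
$$\forall x,x'\in\Gamma X\ \ \forall P\in\Omega_{\mathcal S}:\qquad \theta_Xx=\theta_Xx'\ \Rightarrow\ \big(P\ \vee\ (P\Rightarrow x=x')\big).$$

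*Proof.* Define the discrete object
$$Q=\{(x,x',P)\in\Gamma X\times\Gamma X\times\Omega_{\mathcal S}\mid\theta_Xx=\theta_Xx'\},$$
and let $Q'\subseteq Q$ be the subobject on which $P$ holds. Let $Y$ be the pushout in $\mathcal E$ of
$$2\times Q\ \longleftarrow\ 2\times Q'\ \longrightarrow\ X\times Q'.$$
The left map is the inclusion. For $q=(x,x',P)$, the right map sends $(0,q)$ to $(x,q)$ and $(1,q)$ to $(x',q)$.

The functor $\Gamma$ preserves this pushout. So $\Gamma Y$ is covered by $2\times Q$ and $\Gamma X\times Q'$, and $\Gamma X\times Q'\to\Gamma Y$ is monic. Write $y_k(q)\in\Gamma Y$ for the image of $(k,q)$. We claim that, for $q=(x,x',P)\in Q$:

* (i) if $P$, then $\theta_Yy_0(q)=\theta_Yy_1(q)$;
* (ii) if $P$ and $y_0(q)=y_1(q)$, then $x=x'$;
* (iii) if $z\in\Gamma Y$ and $\theta_Yz=\theta_Yy_k(q)$, then $P$ or $z=y_k(q)$.

If $P$ holds, then $y_0(q)$ and $y_1(q)$ are the images of $(x,q)$ and $(x',q)$. So (i) follows from naturality of $\theta$, and (ii) from the monicity just noted.

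For (iii), let $N=Q+_{Q'}Q$, with coprojections $j_0,j_1$. In $N$,
$$j_l(r)=j_k(q)\iff r=q\ \wedge\ (l=k\ \vee\ q\in Q').$$
Define $w:Y\to N$ by $(k,q)\mapsto j_k(q)$ on $2\times Q$, and by the composite $X\times Q'\to Q'\to N$ on $X\times Q'$. Since $N$ is discrete, $w$ factors through $\pi Y$. So the hypothesis of (iii) gives $w(z)=j_k(q)$.

If $z$ comes from some $(u,r)\in\Gamma X\times Q'$, then $q=r\in Q'$, so $P$ holds. If $z=y_l(r)$, then $r=q$, and either $l=k$ or $P$ holds. This proves (iii).

By Lemma 8, we may internally choose a section $\sigma$ of $\theta_Y$. Put $z_k=\sigma\theta_Yy_k(q)$. By (iii), either $P$ holds, or both $z_0=y_0(q)$ and $z_1=y_1(q)$. In the second case, $P$ implies $z_0=z_1$ by (i), and hence $x=x'$ by (ii). ∎

### Proof of Theorem B: local connectedness

We verify condition (b) of Proposition 3. Let $B=\pi X$, $U\subseteq B$ and $Y=X|U$. Put
$$Q=\{(x,x')\in\Gamma Y\times\Gamma Y\mid\theta_Xx=\theta_Xx'\},$$
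and let $D\subseteq Q$ be the diagonal. Since $\theta_Y$ is epic, it suffices to show that $\theta_Yx=\theta_Yx'$ for all $(x,x')\in Q$.

Let
$$V=\{(b,q)\in B\times Q\mid b\in U\Rightarrow q\in D\}.$$
Lemma 9, with $P$ the proposition $b\in U$, gives $(U\times Q)\cup V=B\times Q$. Also $(U\times Q)\cap V=U\times D$. Pulling back along $\eta_X\times1$, we see that $X\times Q$ is the union of $Y\times Q$ and $(X\times Q)|V$, and that these subobjects meet in $Y\times D$.

Define two partial maps from $X\times Q$ to the discrete object $\Omega_{\mathcal S}$.

* On $(X\times Q)|V$, take the constant map $\top$.
* On $Y\times Q$, take $\psi\circ(\eta_Y\times1)$, where $\psi:\pi Y\times Q\to\Omega_{\mathcal S}$ is
$$\psi\big(c,(x,x')\big)=\big(x=x'\ \vee\ c=\theta_Yx\big).$$

Both are $\top$ on $Y\times D$. So they glue to a total map $\varphi:X\times Q\to\Omega_{\mathcal S}$, which factors through $\pi(X\times Q)=B\times Q$.

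Let $q=(x,x')\in Q$. Since $\theta_Xx=\theta_Xx'$, we get
$$\varphi(x',q)=\varphi(x,q)=\psi(\theta_Yx,q)=\top .$$
This says that $x=x'$ or $\theta_Yx'=\theta_Yx$. In either case $\theta_Yx=\theta_Yx'$. Hence $p$ is locally connected.

### Proof of Theorem B: the slices are cohesive

By Proposition 3(d), every slice is pre-cohesive. Let $f:A\to B$ be a map in $\mathcal S$. Exponentiation by $f$ in the slice over $B$ is $\Pi_ff^*$, and $\pi$ commutes with $f^*$ by local connectedness. So it suffices to show, for every $X\to A$ in $\mathcal E$, that the canonical map
$$\lambda:\pi(\Pi_fX)\to\Pi_f(\pi X) \tag{4}$$
is invertible.

As in Lemma 8, we have $\Gamma\Pi_fX\cong\Pi_f\Gamma X$ and $\lambda\circ\theta_{\Pi_fX}=\Pi_f(\theta_X)$. The latter map is epic, because $\theta_X$ internally has a section. So $\lambda$ is epic.

Let $g,h:Q\rightrightarrows\Gamma\Pi_fX$ be the kernel pair of $\Pi_f(\theta_X)$. To prove that $\lambda$ is monic, it suffices to show that $\theta_{\Pi_fX}\,g=\theta_{\Pi_fX}\,h$.

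Put $R=Q\times_BA$, with projection $r:R\to A$. The transposes $\hat g,\hat h:R\to\Gamma X\subseteq X$ lie over $A$ and satisfy $\theta_X\hat g=\theta_X\hat h$. Let $Z\subseteq X^R$ be the fibre of $X^R\to A^R$ over the name of $r$. Since $A^R$ is discrete, $Z$ is a definable subobject. By Proposition 3(b) and Continuity, the composite
$$\pi Z\to\pi(X^R)\cong(\pi X)^R$$
is monic. The names of $\hat g$ and $\hat h$ are maps $\bar g,\bar h:1\to Z$ with the same image in $(\pi X)^R$. Hence $\pi\bar g=\pi\bar h$.

Evaluation $(Z\times Q)\times_BA=Z\times R\to X$ is a map over $A$. It transposes to a map $e:Z\times Q\to\Pi_fX$ satisfying
$$e\circ(\bar g\times1_Q)=g,\qquad e\circ(\bar h\times1_Q)=h .$$
Applying the product-preserving functor $\pi$ gives $\theta_{\Pi_fX}\,g=\theta_{\Pi_fX}\,h$. ∎

**Corollary 10.** *For cohesive $p$, the functor (2) is, up to equivalence, a latent hyperfibration in the sense of [4].*

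*Proof.* Replace $\mathcal E$ by the equivalent category of triples $(X,B,\pi X\cong B)$, so that isomorphisms lift along $\pi$. By [4, §§5.2–5.3], it suffices to check three conditions:

* $\pi$ is a fibration;
* the cartesian maps over monomorphisms are exactly the definable monomorphisms;
* every monomorphism $m:\pi X\to B$ is the image of a definable monomorphism with domain $X$.

By local connectedness, $X\times_{\pi X}A\to X$ is a cartesian lift of $A\to\pi X$. This gives the first two conditions. For the third, regard $X$ as an object over $\pi X$ and put $X'=\Pi_mX$. Then $m^*X'\cong X$ because $m$ is monic, and $\pi X'\cong B$ by (4). ∎

## 6. Proof of Theorem C

Let $p$ be cohesive and sufficiently cohesive, and write $\Omega=\Omega_{\mathcal E}$.

The elements $\top,\bot\in\Gamma\Omega$ have the same image in $\pi\Omega=1$. Their equalizer is $\Gamma0=0$. Lemma 9, applied to these two elements, therefore gives
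$$\forall P\in\Omega_{\mathcal S}:\ P\vee\neg P .$$
So $\mathcal S$ is Boolean.

The subobject $\top:1\to\Gamma\Omega$ is now complemented. Its characteristic map $\rho:\Gamma\Omega\to2$ is epic, since it sends $\top$ and $\bot$ to the two elements of $2$. Let $I$ be the pushout of
$$\Omega\longleftarrow\Gamma\Omega\xrightarrow{\ \rho\ }2 .$$
The functor $\Gamma$ inverts the left map, so $\Gamma I\cong2$. The map $1=\pi\Omega\to\pi I$ is a pushout of $\rho$ and hence epic, so $\pi I\cong1$. Thus $I$ is an interval.

By Lemma 1, $p$ satisfies SCC, and every epimorphism of $\mathcal S$ is isomorphic to some $\theta_X$. By Lemma 8, every functor $(-)^A$ on $\mathcal S$ then preserves epimorphisms. This is IAC. ∎

Neither hypothesis of Theorem C can be dropped. The identity on any topos is cohesive, and Theorem A gives a sufficiently cohesive pre-cohesive morphism over a non-Boolean base.

Over a Boolean base, $p^*$ and $p^!$ are known to be the inclusions of the decidable objects and of the $\neg\neg$-sheaves [15, Cor. 4.2]. Theorem C therefore has the following consequence.

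**Corollary 11.** *If $p:\mathcal E\to\mathcal S$ is cohesive and sufficiently cohesive, then its discrete objects are exactly the decidable objects of $\mathcal E$, and its codiscrete objects are exactly the $\neg\neg$-sheaves. In particular, $\mathcal E$ determines $\mathcal S$ and $p$ up to equivalence.*
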